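\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\OO}{\mathcal O}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\AG}{^{(AG)}}
\newcommand{\T}[1]{\mathcal T_{\mathrm{#1}}}
\newcommand{\inn}{^{\mathrm{in}}}
\newcommand{\out}{^{\mathrm{out}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{RHP}[theorem]{RH Problem}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Defocusing mKdV on a finite-genus background]{A short proof of the long-time asymptotics of the defocusing mKdV equation on a finite-genus background}
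\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fan, Li and Yang recently described the long-time behavior of the defocusing mKdV equation on a finite-genus background in five space-time regions. We give a shorter proof that uses no Painlev\'e parametrix. After division by the background, the Riemann--Hilbert problem has nilpotent jumps. In all three transition regions it then reduces to one regular integral equation, whose operator converges in norm to an Airy operator. The remainder improves to $\OO(t^{-2/3})$ there, and to $\OO(e^{-ct})$ in the fast-decaying region. In the Zakharov--Manakov region the original statement needs a correction. Its remainder $\OO(t^{-1})$ holds after an explicit term of order $t^{-1}\log t$ is added, and we prove that this term cannot be omitted.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

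This paper concerns the behavior as $t\to+\infty$ of purely imaginary solutions of the defocusing modified Korteweg--de Vries (mKdV) equation
\begin{equation}\label{mkdv}
q_t+6q^2q_x+q_{xxx}=0,\qquad q(x,0)=q_0(x),
\end{equation}
where $q_0$ is a localized perturbation of a finite-genus algebro-geometric solution $q\AG$.

On the zero background, the Painlev\'e region was found by Segur and Ablowitz \cite{SA}, and rigorous asymptotics come from the steepest descent method of Deift and Zhou for Riemann--Hilbert (RH) problems \cite{DZ93}. Finite-gap backgrounds were treated by Kamvissis and Teschl for the Toda lattice \cite{KT}, and by Mikikits-Leitner and Teschl for KdV \cite{MT}. Fan, Li, Yang and Zhang \cite{FLYZ} analyzed the transition regions for the defocusing NLS equation with a Painlev\'e XXXIV parametrix; see \cite{FWZ,LYZ} for related problems. For \eqref{mkdv} the result is due to Fan, Li and Yang \cite{FLY}. Our purpose is to prove their theorem more simply.

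For genus $2n$ the branch points form a set $\boldsymbol E=\{\pm E_j\}$ with $0<E_1<\dots<E_{2n+1}$. The cuts are $(-E_1,E_1)$ and $\pm(E_{2m},E_{2m+1})$, $1\le m\le n$. For genus $2n-1$ we omit $\pm E_1$ and the central cut. Let $\Gamma$ be the union of the cuts, and call the components of $B=\R\setminus\overline\Gamma$ bands. The group velocity $\Xi$, defined in Section~\ref{sec:phase}, is even and strictly decreasing in $|z|$ on $\overline B$. Put $\xi_j=\Xi(E_j)$ and, for odd genus, $\xi_0=\Xi(0)$. The regions of \cite{FLY} can then be described as follows.

\begin{definition}\label{regions}
Fix $C>0$ and let $\xi=x/t$.
\begin{itemize}
\item The transition regions $\T{I}$ and $\T{II}$ are given by $|\xi-\xi_j|t^{2/3}\le C$, with $j\geq1$ odd and even, respectively.
\item The Zakharov--Manakov region $\T{III}$ is given by $\xi=\Xi(z_0)$ with $0<z_0\in B$.
\item The fast-decaying region $\T{IV}$ is given by $\xi\notin\Xi(\overline B)$.
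\item For odd genus, the central transition region $\T{0}$ is given by $|\xi-\xi_0|t^{2/3}\le C$.
\end{itemize}
\end{definition}

We keep the hypotheses of \cite{FLY}.

\begin{assumption}\label{assum}
(i) For some $R>0$, $q_0=q\AG(\cdot,0)$ outside $[-R,R]$. (ii) The reflection coefficients $r_1,\dots,r_4$ in \eqref{r} are bounded on $\Gamma$ and have modulus one at every branch point.
\end{assumption}

The class of solutions is implicit in \cite{FLY}, where it must allow the construction of Jost functions. Here a solution is a classical solution for which $(1+|x|)(q-q\AG)$ and $\partial_x^m(q-q\AG)$, $m\le3$, are bounded in $L^1(\R)$ locally uniformly in $t$. See \cite{ET} for the Cauchy problem with smooth data.

\subsection{Main results}
Put $\xi_*=\xi$ in $\T{III}$ and $\T{IV}$, and $\xi_*=\xi_j$ in the transition region around $\xi_j$, $j\geq0$. Let $\phi$ be the phase vector of the background, and let $\tilde\phi=\phi+\Delta$, where the shift $\Delta=\Delta(\xi_*)$ is defined by \eqref{moments}. We write $N(z)=N(z;x,t;\tilde\phi)$ for the solution of RH Problem~\ref{RHN}, and $\tilde q=q\AG(x,t;\tilde\phi)$. The phase $\theta$ is defined in \eqref{theta}, and its Taylor coefficients $\theta^{(m)}$ in \eqref{edge-exp}--\eqref{saddle-exp}.

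\begin{theorem}\label{main}
Under Assumption~\ref{assum}, the following hold as $t\to+\infty$. The estimates are uniform in the transition regions, and locally uniform in $\xi$ in $\T{III}$ and $\T{IV}$.
\begin{itemize}
\item \textup{Transition regions $\T{I}$ and $\T{II}$.} With $\varepsilon=1$ in $\T{I}$ and $\varepsilon=-1$ in $\T{II}$,
\begin{equation}\label{main-edge}
q=\tilde q+\varepsilon H_{E_j}\,a(s)\,t^{-1/3}+\OO(t^{-2/3}),\qquad
s=\frac{\theta^{(1)}(\xi-\xi_j)t^{2/3}}{|\theta^{(3)}(\xi)|^{1/3}},
\end{equation}
where
\begin{equation}\label{HE}
H_{E_j}=-\frac{8i}{|\theta^{(3)}(\xi_j)|^{1/3}}\lim_{B\ni z\to E_j}|z-E_j|^{1/2}\,\Im\bigl(N_{11}N_{12}\bigr)(z).
\end{equation}
Here $a(s)=\int_{-\infty}^s(u(\zeta)+\zeta/2)\,d\zeta$, and $u$ is the Painlev\'e XXXIV transcendent with
\begin{equation}\label{P34}
u''=4u^2+2su+\frac{(u')^2-\frac14}{2u},\qquad
u(s)=\begin{cases}\frac1{4\sqrt s}+\OO(s^{-2}),&s\to+\infty,\\ -\frac s2+\OO(s^{-2}),&s\to-\infty.\end{cases}
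\end{equation}

\item \textup{Zakharov--Manakov region $\T{III}$.} Let $\nu=-\frac1{2\pi}\log(1-r_1r_2)$, and let $\gamma_{12},\gamma_{21}$ be given by \eqref{b} and \eqref{gamma}. With all functions of $z$ evaluated at $z_0$,
\begin{equation}\label{main-ZM}
q=\tilde q+\frac{2i\Re\bigl(\gamma_{21}N_{11}^2-\gamma_{12}N_{12}^2\bigr)}{\sqrt{\theta^{(2)}t}}
+\frac{2i\nu\nu'\Im(N_{11}N_{12})}{\theta^{(2)}}\,\frac{\log t}{t}+\OO(t^{-1}).
\end{equation}

\item \textup{Fast-decaying region $\T{IV}$.} For some $c>0$,
\begin{equation}\label{main-fast}
q=\tilde q+\OO(e^{-ct}).
\end{equation}

\item \textup{Central transition region $\T{0}$.} Here $\tilde\phi=\phi$ and, with $N$ evaluated at $0$,
\begin{equation}\label{main-center}
q=\tilde q+\frac{2i\,t^{-1/3}}{|\theta^{(3)}(\xi_0)|^{1/3}}\Bigl(v(s)\bigl(N_{11}^2-N_{12}^2\bigr)+2iN_{11}N_{12}\int_s^\infty v^2\Bigr)+\OO(t^{-2/3}),
\end{equation}
where $s=-2\theta^{(1)}(\xi-\xi_0)t^{2/3}|\theta^{(3)}(\xi)|^{-1/3}$, and $v$ is the solution of $v''=sv+2v^3$ with $v(s)\sim ir_1(0)\Ai(s)$ as $s\to+\infty$.
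\end{itemize}
\end{theorem}

Apart from the logarithmic term in \eqref{main-ZM}, all coefficients agree with those of \cite{FLY}; see Section~\ref{sec:compare}. The remainders stated there are $\OO(t^{-\epsilon})$, $\epsilon<2/3$, in the transition regions and $\OO(t^{-1})$ in $\T{IV}$, so these four cases of that theorem follow from ours. In $\T{III}$, \cite{FLY} states \eqref{main-ZM} without the logarithmic term. That version is false in general.

\begin{proposition}\label{sharp}
In genus one there are smooth data satisfying Assumption~\ref{assum}. For any data of genus one satisfying it, and all $\xi\in\T{III}$ outside a discrete set, the coefficient of $t^{-1}\log t$ in \eqref{main-ZM} is a periodic function of $t$ on the ray $x=\xi t$ that does not vanish identically.
\end{proposition}

\begin{remark}
The proof in \cite{FLY} starts from two RH problems. In $\T{I}$ and $\T{II}$ it builds a Painlev\'e XXXIV parametrix, corrects it by one small-norm problem, and matches it on shrinking disks by another. These steps are repeated in $\T{0}$ with a Painlev\'e II parametrix. We use one RH problem and divide by $N$ at the outset. The resulting jump is nilpotent and continues analytically through the cuts, so the contour can pass around a critical branch point without touching it. A single kernel estimate then replaces all of the steps above. It covers the three transition regions, both parities of the genus, and both signs of $\xi-\xi_j$.
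\end{remark}

\begin{remark}
Several ingredients are borrowed. The lenses and the scalar function $\delta$ follow \cite{DZ93,KT,FLYZ,FLY}, and the count of stationary points follows \cite{MT,FLY}. The passage between nilpotent jumps and regular kernels is due to Its, Izergin, Korepin and Slavnov \cite{IIKS}. The link between the Airy operator and Painlev\'e II comes from \cite{AS,HM,TW}; its contour form and the link with Painlev\'e XXXIV appear in Bertola and Cafasso \cite{BC}. In $\T{III}$ we use the parabolic cylinder parametrix of Its \cite{Its} with a variable index, as in \cite{KKMST,Koz}, where similar logarithms arise.
\end{remark}

Section~\ref{sec2} derives the RH problem with nilpotent jumps. Section~\ref{sec3} treats the transition regions and Section~\ref{sec4} the other two. Section~\ref{sec5} completes the proofs. The appendices contain what we need about special functions.

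\subsection{Notation}
The Pauli matrices are $\sigma_1,\sigma_2,\sigma_3$, the off-diagonal matrix units are $e_{12},e_{21}$, and $A_1,A_2$ are the columns of a matrix $A$. For a column $h=(h_1,h_2)^T$, let $h^\perp$ be the row $(-h_2,h_1)$, so that $h^\perp\tilde h=\det(h,\tilde h)$. If $\det A=1$, then
\begin{equation}\label{rankone}
Ae_{12}A^{-1}=A_1A_1^\perp,\qquad Ae_{21}A^{-1}=-A_2A_2^\perp .
\end{equation}
Subscripts $\pm$ denote boundary values from the left and right of a contour, and $\R$ is oriented to the right. We write $\mathcal CA(z)=\frac1{2\pi i}\int\frac{A(z')}{z'-z}\,dz'$ for the Cauchy transform and $\mathcal C^-A$ for its right boundary value.

\section{Algebro-geometric solutions and a RH problem with nilpotent jumps}\label{sec2}

\subsection{The algebro-geometric solution}
Equation \eqref{mkdv} is the compatibility condition of
\begin{equation}\label{lax}
\psi_x=(-iz\sigma_3+U(q))\psi,\qquad \psi_t=(-4iz^3\sigma_3+V(q))\psi,
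\end{equation}
where $U(q)=q(e_{12}-e_{21})$ and $V(q)=U(4z^2q-2q^3-q_{xx})+2iz(q^2\sigma_3+q_x\sigma_1)$.

Let $\mathfrak g$ be the genus, and let $w=\prod_{p\in\boldsymbol E}(z-p)^{1/2}\sim z^{\mathfrak g+1}$ be analytic off $\overline\Gamma$. The normalized Abelian integrals $f=z+\OO(z^{-1})$ and $g=4z^3+\OO(z^{-1})$ are single-valued off $\overline\Gamma$, odd, and real on $B$. Their derivatives are
\[
f'=z^{\iota}P(z^2)/w,\qquad g'=z^{\iota}Q(z^2)/w .
\]
Here $\iota=1$ for even and $\iota=0$ for odd genus, and $P,Q$ are real polynomials of degrees $n$, $n+1$ with leading coefficients $1$, $12$. Set
\begin{equation}\label{theta}
\theta=-\xi f-g,\qquad J(\omega)=\begin{pmatrix}0&-ie^{i\omega}\\-ie^{-i\omega}&0\end{pmatrix}.
\end{equation}
On a cut with endpoint $p$ we have $\theta_++\theta_-=2\theta(p)\in\R$. We identify $\phi\in\R^n$ with the odd function on $\Gamma$ that equals $\phi_m$ on $(-E_{2m+1},-E_{2m})$ and vanishes on the central cut.

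\begin{RHP}\label{RHN}
Find $N(z;x,t;\phi)$, analytic off $\overline\Gamma$, such that $N_+=N_-J(\phi+t\theta_++t\theta_-)$ on $\Gamma$, $N\to I$ at infinity, and $N=\OO(|z-p|^{-1/4})$ at each $p\in\boldsymbol E$.
\end{RHP}

This problem defines the background. Its unique solution is the Baker--Akhiezer matrix of finite-gap theory \cite{BBEIM,GH}, written out in theta functions in \cite[Section 2.2]{FLY}. One sets $q\AG=2i\lim_{z\to\infty}zN_{12}$, and then $\Psi\AG=Ne^{it\theta\sigma_3}$ solves \eqref{lax} with $q=q\AG$ and has the jump $J(\phi)$. The matrix $N$ is continuous and periodic in the phases of its jump. Hence it is bounded uniformly in $x,t,\phi$ when $z$ stays away from $\boldsymbol E$. By Liouville's theorem, $\det N=1$ and
\begin{equation}\label{sym}
N(z)=\sigma_1\overline{N(\bar z)}\sigma_1=\sigma_2N(-z)\sigma_2 .
\end{equation}

At a branch point $p$, put $\varepsilon=1$ if the adjacent band lies to the right of $p$, and $\varepsilon=-1$ otherwise. We use the coordinate $k$ defined by
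\begin{equation}\label{k}
z=p+\varepsilon k^2,\qquad \Im k>0 .
\end{equation}
It covers a disk slit along the band. For $z\in\C^+$ we have $\varepsilon k=(\varepsilon(z-p))^{1/2}$, with the principal branch.

\begin{lemma}\label{local}
Let $A$ be analytic near $p$ off the cut, with $\det A=1$, $A=\OO(|z-p|^{-1/4})$ and $A_+=A_-J(\omega)$ for a constant $\omega$. Then there are vectors $\alpha(z),\beta(z)$, analytic at $p$, such that for $z\in\C^+$
\begin{equation}\label{localform}
Ae^{i\omega\sigma_3/2}=(2\varepsilon k)^{-1/2}\bigl(\alpha-\varepsilon k\beta,\ \varepsilon\alpha+k\beta\bigr),\qquad \det(\alpha,\beta)=\varepsilon .
\end{equation}
For $A=N$ they are bounded on a fixed disk, uniformly in $x,t,\phi$.
\end{lemma}

\begin{proof}
The matrix $\tilde A=Ae^{i\omega\sigma_3/2}$ has the jump $-i\sigma_1$. So $\tilde A_1\pm\varepsilon\tilde A_2$ gains the factor $\mp i\varepsilon$ across the cut, while $(\varepsilon(z-p))^{\pm1/4}$ gains $\pm i\varepsilon$. The two products are single-valued and $\OO(|z-p|^{-1/2})$, hence analytic. This gives the first identity, and taking determinants gives the second. The bound follows from the maximum principle.
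\end{proof}

\subsection{The Jost functions}
We recall the usual construction. The transfer matrix $T\AG(x,y)=\Psi\AG(x)\Psi\AG(y)^{-1}$ is entire in $z$. The Jost solutions $\Psi^\pm=\mu^\pm e^{it\theta\sigma_3}$ are defined by
\[
\Psi^\pm(x)=\Psi\AG(x)+\int_{\pm\infty}^xT\AG(x,y)\,U(q-q\AG)(y)\,\Psi^\pm(y)\,dy .
\]
Away from $\boldsymbol E$ we have $|T\AG|\lesssim e^{|\Im f||x-y|}$. Near $p\in\boldsymbol E$ this holds with the extra factor $|z-p|^{-1/2}$. That factor may be replaced by $1+|x-y|$, by the maximum principle on a disk of radius comparable to $(1+|x-y|)^{-2}$.

Volterra iteration therefore shows that $(\mu_1^-,\mu_2^+)$ is analytic in $\C^+$ and $(\mu_1^+,\mu_2^-)$ in $\C^-$. Both are continuous up to $\R\setminus\boldsymbol E$, are $\OO(|z-p|^{-1/4})$ at the branch points, and tend to $I$ at infinity. One integration by parts gives $2iz\mu^+_{12}\to q$ as $z\to i\infty$. Since the kernel is entire, the columns inherit the jump of $\Psi\AG$:
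\begin{equation}\label{jostjump}
\Psi^+_{2,+}=-ie^{i\phi}\Psi^+_{1,-},\qquad \Psi^-_{1,+}=-ie^{-i\phi}\Psi^-_{2,-}\qquad\text{on }\Gamma .
\end{equation}

For $z\in B$, the matrix $(\partial_t+4iz^3\sigma_3-V(q))\Psi^\pm$ solves the $x$-equation and vanishes at $x=\pm\infty$, so it is zero. Thus $\Psi^+=\Psi^-S(z)$ on $B$, with $S$ independent of $x$ and $t$. The matrix $S$ has determinant one and the symmetries \eqref{sym}. Put
\begin{equation}\label{r}
r_1=\frac{S_{12}}{S_{11}},\qquad r_2=\frac{S_{21}}{S_{22}},\qquad r_3=\frac{S_{21}}{S_{11}},\qquad r_4=\frac{S_{12}}{S_{22}} .
\end{equation}
On $B$ we have $r_2(z)=\overline{r_1(z)}=-r_1(-z)$ and $1-|r_m|^2=|S_{22}|^{-2}=e^{-2\pi\nu}$. The function $S_{22}=\det(\Psi_1^-,\Psi_2^+)$ tends to $1$ at infinity. It has no zeros in $\C^+$, because the $x$-equation is a self-adjoint eigenvalue problem.

\begin{lemma}\label{scattering}
The matrix $S$ is analytic off $\overline\Gamma$ and bounded for large $z$ with $|\Im z|\le1$. On $\Gamma$,
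\begin{equation}\label{Sjump}
S_{22,+}=S_{11,-}\neq0,\qquad r_{2,+}=e^{-2i\phi}r_{1,-},\qquad r_{4,+}=e^{2i\phi}r_{3,-}.
\end{equation}
At a branch point, $kS$ extends from $z\in\C^+$ to an analytic function of $k$ near $0$. Moreover $kS_{22}\ne0$ at $k=0$, and
\begin{equation}\label{redge}
r_2e^{i\phi}=\varepsilon+\OO(k),\qquad r_4e^{-i\phi}=-\varepsilon+\OO(k).
\end{equation}
\end{lemma}

\begin{proof}
At $t=0$, Assumption~\ref{assum}(i) gives $S=\Psi\AG(-R)^{-1}T\,\Psi\AG(R)$, where the transfer matrix $T$ of $q_0$ is entire and bounded in horizontal strips. This proves the first claim, and also $S_+=J(\phi)^{-1}S_-J(\phi)$, which gives the identities in \eqref{Sjump}. At a zero of $S_{22,+}$ we would have $S_{12}S_{21}=-1$, and $r_2$ would be unbounded.

Lemma~\ref{local}, applied to $\Psi\AG(\pm R)$, shows that $kS$ is analytic in $k$ and that
\[
e^{-i\phi\sigma_3/2}Se^{i\phi\sigma_3/2}=\frac{c_p}{k}\begin{pmatrix}-\varepsilon&-1\\1&\varepsilon\end{pmatrix}+\OO(1)
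\]
for some constant $c_p$. If $c_p=0$, then $S_{22}$ is bounded and $|r_2(p)|<1$, contrary to Assumption~\ref{assum}(ii). Hence $c_p\neq0$, and \eqref{redge} follows.
\end{proof}

Define $M=(\mu_1^-/S_{22},\,\mu_2^+)$ in $\C^+$ and $M=(\mu_1^+,\,\mu_2^-/S_{11})$ in $\C^-$. It has the symmetries \eqref{sym} and tends to $I$ at infinity. By \eqref{jostjump} and \eqref{Sjump},
\begin{equation}\label{M}
M_+=M_-J(\phi+t\theta_++t\theta_-)\ \text{ on }\Gamma,\qquad q=2i\lim_{z\to i\infty}zM_{12}.
\end{equation}

\subsection{Phase analysis}\label{sec:phase}
Let $\Xi(z)=-Q(z^2)/P(z^2)$, so that $\theta'=f'\,(\Xi-\xi)$. Put $\Phi=\Im\theta\cdot\sgn\Im z$. By Schwarz symmetry, $\Phi$ extends continuously to $\C$.

\begin{lemma}\label{phase}
\textup{(i)} We have $f'>0$ on $B$. For each $\xi$ there are $\lambda_0\in\R$ and a rational function $\Pi$, positive on $\overline B$, such that $\Xi(z)-\xi=(\lambda_0-z^2)\Pi(z)$. In particular, $\Xi$ is strictly decreasing in $|z|$ on $\overline B$.

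\textup{(ii)} If $z_1\in\overline B$ and $\Xi(z_1)\ne\xi$, then $\Phi$ has the strict sign of $\Xi(z_1)-\xi$ near $z_1$ and off $\overline B$. Also $\Phi\le-|z|^2|\Im z|$ for large $z$ with $|\Im z|\le1$.
\end{lemma}

\begin{proof}
(i) Since $f$ and $\theta$ are single-valued, $f'_+$ and $\theta'_+$ integrate to zero over each cut. So $P$ and $\xi P+Q$ both vanish in each of the $n$ intervals $(E_{2m}^2,E_{2m+1}^2)$. This accounts for all zeros of $P$, and for all zeros of $\xi P+Q$ but one, which we call $\lambda_0$. Pairing the zeros in each interval gives the factorization. For $z_1\in\overline B$ and $\xi=\Xi(z_1)$ we get $\lambda_0=z_1^2$, which proves monotonicity. Finally, both $z^\iota P(z^2)$ and $w$ change sign from one band to the next, and $f'\to1$.

(ii) For $z_1\in B$, use that $\theta$ is real on $B$ and $\theta'(z_1)\neq0$. At a branch point, $\theta$ is a real analytic function of $(\varepsilon(z-p))^{1/2}$ with nonzero derivative. So $\Phi$ has no zeros in a small disk slit along the band, and its sign there is determined by nearby points of $B$. The last claim follows from $\theta'\sim-12z^2$.
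\end{proof}

Since $\theta$ is affine in $\xi$, its expansions at $p=E_j$, at $0$ (for odd genus), and at $z_0$ have the form
\begin{align}
\theta&=\theta(p)+\theta^{(1)}(\xi-\xi_j)\,\varepsilon k+\tfrac23\theta^{(3)}(\xi)(\varepsilon k)^3+\OO(k^5),\qquad z\in\C^+,\label{edge-exp}\\
\theta&=\theta^{(1)}(\xi-\xi_0)z+\tfrac16\theta^{(3)}(\xi)z^3+\OO(z^5),\label{center-exp}\\
\theta&=\theta(z_0)-\theta^{(2)}(z-z_0)^2+\OO((z-z_0)^3).\label{saddle-exp}
\end{align}
The coefficients are real, and $\theta^{(1)}$ is a constant depending only on the point. By Lemma~\ref{phase}(i), $\theta^{(3)}(\xi_*)<0$ and $\theta^{(2)}>0$.

\subsection{Construction of the RH problem}
Let $I_0=\{z\in B:\Xi(z)>\xi_*\}$, a bounded symmetric set. Define $\Delta$, constant on each cut, by
\begin{equation}\label{moments}
\int_\Gamma\frac{i\Delta(z)z^m}{w_+(z)}\,dz=\int_{I_0}\frac{2\pi\nu(z)z^m}{w(z)}\,dz,\qquad m=0,\dots,\mathfrak g .
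\end{equation}
This linear system is real. It is nonsingular, since a nonzero real polynomial of degree at most $\mathfrak g$ cannot change sign in all $\mathfrak g+1$ cuts. Put
\[
\delta(z)=\frac{w(z)}{2\pi i}\left(\int_\Gamma\frac{i\Delta(z')\,dz'}{w_+(z')(z'-z)}-\int_{I_0}\frac{2\pi\nu(z')\,dz'}{w(z')(z'-z)}\right).
\]
The singularities of $\nu$ are logarithmic. By the Plemelj formulas and the endpoint estimates for Cauchy integrals \cite{Mus}, $\delta$ has at most fourth-root singularities at the endpoints, and
\begin{equation}\label{delta}
\delta_++\delta_-=i\Delta\ \text{ on }\Gamma,\qquad \delta_+-\delta_-=-2\pi\nu\ \text{ on }I_0,\qquad \delta(\infty)=0 .
\end{equation}
Conversely, these properties force the formula for $\delta/w$, and then \eqref{moments}. So they determine $(\delta,\Delta)$. It follows that $\delta$ and $\Delta$ are odd and that $\overline{\delta(\bar z)}=-\delta(z)$. We also set
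\[
d=S_{22}e^{\delta}\ \text{ in }\C^+,\qquad d=e^{\delta}/S_{11}\ \text{ in }\C^- .
\]
Then $d$ has no jump on $I_0$, and $d_+d_-=e^{i\Delta}$ on $\Gamma$.

\begin{lemma}\label{deltaedge}
Let $p\in\boldsymbol E$. The function $e^{2\delta}$ if $p\notin\overline{I_0}$, or $d^2$ if $p\in\overline{I_0}$, extends from $z\in\C^+$ to an analytic function of $k$ with value $e^{i\Delta}$ at $k=0$.
\end{lemma}

\begin{proof}
Let $\ell$ be $\delta$ or $\log d$, respectively. Near $p$ it is analytic off the cut, and $\ell_++\ell_-$ is a constant $2\ell_0\in i\Delta+2\pi i\mathbb Z$. Hence $(\ell-\ell_0)/w$ is single-valued and $\OO(|z-p|^{-3/4})$, so it is analytic at $p$.
\end{proof}

From now on $N=N(z;x,t;\tilde\phi)$. Its jump is $J(\omega)$, with $\omega=\phi+\Delta+t\theta_++t\theta_-$. By \eqref{M} and \eqref{delta}, the matrix
\[
X=Me^{-\delta\sigma_3}N^{-1}
\]
has no jump on $\Gamma$. To remove its jump on $B$, we introduce the nilpotent matrices
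\begin{equation}\label{W}
W\out=\begin{cases}r_2e^{-2it\theta-2\delta}N_2N_2^\perp,&z\in\C^+,\\-r_1e^{2it\theta+2\delta}N_1N_1^\perp,&z\in\C^-,\end{cases}
\qquad
W\inn=\begin{cases}r_4d^{2}e^{2it\theta}N_1N_1^\perp,&z\in\C^+,\\-r_3d^{-2}e^{-2it\theta}N_2N_2^\perp,&z\in\C^-.\end{cases}
\end{equation}
On $\Gamma$ we have $N_{2,+}=-ie^{i\omega}N_{1,-}$ and $N_{1,+}=-ie^{-i\omega}N_{2,-}$. Together with \eqref{Sjump} and \eqref{delta}, this shows that \emph{both matrices are analytic across the cuts}. Both satisfy $W(-z)=\sigma_2W(z)\sigma_2$.

By a \emph{lens} we mean a disjoint union $\Omega=\Omega\inn\cup\Omega\out$ of open neighborhoods of $\overline{I_0}$ and $\overline{B\setminus I_0}$ in the strip $|\Im z|<1$. In $\T{III}$ the points $\pm z_0$ are excepted, and lie on the boundary of both sets. We require that both sets be invariant under $z\mapsto-z$, and that $\Sigma=\partial\Omega$ be piecewise smooth and horizontal near infinity. Orient $\Sigma$ with $\Omega$ on its right. Let $W$ mean $W\inn$ or $W\out$ on the corresponding part, and set
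\[
Y=X(I-W)\ \text{ in }\Omega,\qquad Y=X\ \text{ outside }\overline\Omega .
\]

\begin{proposition}\label{RHY}
The matrix $Y$ is bounded and analytic off $\Sigma$. It satisfies $Y_+=Y_-(I+W)$ on $\Sigma$ and $Y(-z)=\sigma_2Y(z)\sigma_2$. Moreover,
\begin{equation}\label{rep}
Y=I+\mathcal C(Y_-W),\qquad q=\tilde q+2i(Y_\infty)_{12},\qquad Y_\infty:=\lim_{z\to i\infty}z(Y-I).
\end{equation}
\end{proposition}

\begin{proof}
The jump follows from $W^2=0$, and the symmetry is inherited from the factors. On $B$, the relation $\Psi^+=\Psi^-S$ and \eqref{rankone} give, from either side,
\[
X(I-W\out)=\mu^+e^{-\delta\sigma_3}N^{-1},\qquad X(I-W\inn)=\mu^-d^{-\sigma_3}N^{-1}.
\]
Hence $Y$ has no jump on $B$. Near a branch point write
\[
Y=\bigl(Me^{-\delta\sigma_3}\bigr)\bigl(I-N^{-1}WN\bigr)N^{-1}.
\]
In $\C^+$ the first factor is $(\mu_1^-/d,\ \mu_2^+e^\delta)$. By Lemmas~\ref{scattering} and~\ref{deltaedge}, it is $\OO(|z-p|^{-1/4})$ and the second factor is bounded. The same holds in $\C^-$ by symmetry. So $Y=\OO(|z-p|^{-1/2})$, and the singularity is removable. In $\T{III}$, the function $\delta-i\nu(z)\log(z-z_0)$ has no jump near $z_0$ and is therefore analytic there. So $e^{\pm\delta}$ is bounded near $\pm z_0$.

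By Lemmas~\ref{scattering} and~\ref{phase}(ii), $W$ is bounded near infinity in $\Omega$, and has Gaussian decay near the tails of $\Sigma$. Thus $Y-\mathcal C(Y_-W)$ is entire and bounded, and it tends to $I$ as $z\to i\infty$. This proves the first formula in \eqref{rep}. The second follows from \eqref{M}, since $M=YNe^{\delta\sigma_3}$ outside $\overline\Omega$.
\end{proof}

Away from the branch points, $|W\inn|\lesssim e^{-2t\Phi}$ and $|W\out|\lesssim e^{2t\Phi}$ in the strip. Take $\Omega$ thin enough outside fixed small neighborhoods of the zeros of $\Xi-\xi_*$ in $\overline B$. Then Lemma~\ref{phase}(ii) gives, for $\xi$ close to $\xi_*$,
\begin{equation}\label{far}
|W(z)|\lesssim e^{-ct(1+|z|^2)}\qquad\text{on $\Sigma$, outside these neighborhoods.}
\end{equation}
Near such a zero we shall bound the lens by steepest descent rays for the leading term of $\theta(\,\cdot\,;\xi_*)$. The function $\Phi(\,\cdot\,;\xi_*)$ has the required sign in the whole small sector between such a ray and the band. So the rays can be joined to the thin part without losing \eqref{far}.

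\section{Asymptotic analysis of the transition regions}\label{sec3}

Let $p=E_j$ in $\T{I}$ and $\T{II}$, and $p=0$ in $\T{0}$.

\subsection{The jump near $p$}
For $p=E_j$, use the coordinate \eqref{k} and put $h=\alpha+k\beta$, with $\alpha,\beta$ from Lemma~\ref{local} for $A=N$. The adjacent band lies in $\Omega\out$ if $\varepsilon=1$ and in $\Omega\inn$ if $\varepsilon=-1$. Since $dz=2\varepsilon k\,dk$ and $\omega=\phi+\Delta+2t\theta(p)$, formulas \eqref{localform} and \eqref{W} give
\begin{equation}\label{Wlocal}
W\,dz=\rho\,hh^\perp dk,
\end{equation}
where, for $z\in\C^+$,
\[
\rho=\begin{cases}(r_2e^{i\phi})(e^{i\Delta-2\delta})\,e^{-2it(\theta-\theta(p))},&\varepsilon=1,\\
(r_4e^{-i\phi})(d^2e^{-i\Delta})\,e^{2it(\theta-\theta(p))},&\varepsilon=-1.\end{cases}
\]
In each line the first two factors are $1+\OO(k)$, by \eqref{redge} and Lemma~\ref{deltaedge}. Both $h$ and $\rho$ are analytic in $k$, and $W$ is analytic across the cut. So \eqref{Wlocal} holds for all small $k$ with $\Im k>0$.

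For $p=0$ we have $I_0=\varnothing$, so $\delta=0$ and $\Delta=0$. Then \eqref{Wlocal} holds in $\C^+$ with $k=z$, $h=e^{i\pi/4}N_2$ and $\rho=-ir_2e^{-2it\theta}$.

Define $\kappa,\sigma,\tau,y$ by the following table, with $s$ as in Theorem~\ref{main}:
\[
\begin{array}{c|cccc}
&\kappa&\sigma&\tau&y\\\hline
p=E_j&1&I&(4t|\theta^{(3)}(\xi)|)^{1/3}&-2^{1/3}s\\
p=0&ir_1(0)&\sigma_2&(t|\theta^{(3)}(\xi)|)^{1/3}&s
\end{array}
\]
Then $\kappa\in[-1,1]$, $y$ is bounded, and $h$ is uniformly bounded on a fixed disk in the $k$-plane. With $\zeta=\tau k$, the expansions \eqref{edge-exp} and \eqref{center-exp} give in both cases
\begin{equation}\label{rho0}
\rho=(\kappa+\OO(k))\,e_y(\zeta)\,e^{\OO(k^2\zeta^3)},\qquad e_y(\zeta):=e^{i(\zeta^3/3+y\zeta)} .
\end{equation}

Let $L$ consist of the rays $\arg\zeta=\pi/6$ and $\arg\zeta=5\pi/6$, $|\zeta|\ge1$, joined by the arc of the unit circle through $i$ and oriented from left to right. Choose the lens so that near $p$ its boundary is the arc
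\[
\Lambda=\{k=\zeta/\tau:\ \zeta\in L,\ |k|\le c_0\}.
\]
This orientation keeps the lens on the right. For $p=E_j$ the arc crosses the cut at distance $\tau^{-2}$ from $p$. If the fixed number $c_0$ is small enough, \eqref{rho0} yields
\begin{equation}\label{rho}
|\rho-\kappa e_y(\zeta)|\lesssim t^{-1/3}e^{-|\zeta|^3/8}\qquad\text{on }\Lambda .
\end{equation}

\subsection{The integral equation}
Let $\Sigma'$ consist of $\Lambda$ and the part of $\Sigma\setminus(\Lambda\cup-\Lambda)$ in $\C^+$, where the reflection is taken in the $z$-plane. On $\Sigma'\setminus\Lambda$ put $k=z$, and let $h$ be the column of $N$ occurring in \eqref{W}. Then \eqref{Wlocal} holds on all of $\Sigma'$, and $\rho$ obeys \eqref{far} off $\Lambda$.

Since $Wh=0$, the vector $F=Y_+h=Y_-h$ is well defined on $\Sigma'$, and it is bounded for each $t$. In \eqref{rep}, fold $-\Sigma'$ onto $\Sigma'$ by symmetry, and multiply on the right by $h(z)$. This gives
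\begin{equation}\label{fredholm}
F=h+\mathcal KF,\qquad (\mathcal KF)(z)=\frac1{2\pi i}\int_{\Sigma'}D(z,z')F(z')\rho(z')\,dk',
\end{equation}
with the nonsingular kernel
\[
D(z,z')=\frac{\det(h(z'),h(z))}{z'-z}\,I+\frac{\det(h(z'),\sigma_2h(z))}{z'+z}\,\sigma_2 .
\]
The same folding gives
\begin{equation}\label{H}
Y_\infty=H-\sigma_2H\sigma_2,\qquad H=\frac i{2\pi}\int_{\Sigma'}Fh^\perp\rho\,dk .
\end{equation}

\begin{lemma}\label{kernel}
Uniformly in the transition region, $D(z,z')=-\sigma/(k+k')+\OO(1)$ if $z,z'\in\Lambda$, and $D(z,z')=\OO(1)$ otherwise.
\end{lemma}

\begin{proof}
On $\Lambda$ we have $|k+k'|\ge\frac12(|k|+|k'|)$. Suppose $p=E_j$. The second term of $D$ is bounded. For the first, $\det(\alpha,\beta)=\varepsilon$ gives
\[
\det(h(z'),h(z))=(k-k')\bigl(\varepsilon+\OO(|k|+|k'|)\bigr),\qquad z'-z=-\varepsilon(k-k')(k+k').
\]
Suppose $p=0$. The first term is bounded by analyticity. By \eqref{sym}, $\sigma_2N_2(z)=-iN_1(-z)$, so the numerator of the second term is $-1+\OO(|k|+|k'|)$. This proves the first claim.

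In the remaining case, a denominator can be small only if $z$ is close to $z'$ or to $-z'$, at a fixed distance from $\overline B$. Then $h(z)$ and $h(z')$, respectively $h(z)$ and $\sigma_2h(z')$, are bounded multiples of the values at these two points of one bounded analytic vector. That vector is a column of $N$, continued through $\Gamma$ if necessary. So the quotient is bounded.
\end{proof}

\subsection{Passage to the limit}
Let $K_y$ be the operator \eqref{K}, and let $v=v(\,\cdot\,;\kappa)$ be as in Appendix~\ref{appA}.

\begin{proposition}\label{transition}
In the three transition regions,
\begin{equation}\label{Htrans}
H=\frac i\tau\Bigl(v(y)I+\sigma\int_y^\infty v^2\Bigr)h_0h_0^\perp+\OO(t^{-2/3}),\qquad h_0:=h|_{k=0}.
\end{equation}
\end{proposition}

\begin{proof}
Glue $\Sigma'$ and $L$ along $\Lambda$ by $\zeta=\tau k$, and work in $L^\infty$ of the union. Extend the kernels of $\mathcal K$ and $K_y$ by zero, and put $h=h_0$ on $L\setminus\Lambda$. We claim that
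\begin{equation}\label{norm}
\|\mathcal K-\kappa\sigma K_y\|=\OO(t^{-1/3}).
\end{equation}
Indeed, \eqref{far} and \eqref{rho} give $\int_{\Sigma'}|\rho|\,|dk|=\OO(t^{-1/3})$, which controls the $\OO(1)$ terms in Lemma~\ref{kernel}. For the main term, use \eqref{rho}, the identity $dk'/(k+k')=d\zeta'/(\zeta+\zeta')$, and $|\zeta+\zeta'|\ge1$. Finally, if $\zeta$ or $\zeta'$ lies in $L\setminus\Lambda$, then $|\zeta+\zeta'|\gtrsim t^{1/3}$. This proves \eqref{norm}.

By Lemma~\ref{airy} and \eqref{norm}, $1-\mathcal K$ has a uniformly bounded inverse for large $t$. Let $F_0=(1-\kappa\sigma K_y)^{-1}h_0$. The differences $F-h$ and $F_0-h_0$, extended by zero, satisfy
\[
(1-\mathcal K)(F-h)=\mathcal Kh,\qquad (1-\kappa\sigma K_y)(F_0-h_0)=\kappa\sigma K_yh_0 .
\]
The right sides differ by $\OO(t^{-1/3})$, because $h$ is bounded and $h-h_0=\OO(t^{-1/3}|\zeta|)$ on $L$. Hence $F$ is uniformly bounded, and $F=F_0+\OO(t^{-1/3}|\zeta|)$ on $\Lambda$. Inserting this, \eqref{far} and \eqref{rho} into \eqref{H}, we get
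\[
H=\frac i\tau\Bigl(\frac\kappa{2\pi}\int_Le_yF_0\,d\zeta\Bigr)h_0^\perp+\OO(t^{-2/3}).
\]
Lemma~\ref{airy} evaluates the integral.
\end{proof}

\section{Asymptotic analysis of the remaining regions}\label{sec4}

We use the standard small-norm estimate. Let $Z=I+\mathcal C(Z_-A)$ on a contour independent of $t$, with $Z_-$ bounded, and suppose that $\eta=\|A\|_{L^1}+\|A\|_{L^\infty}$ is small. Since $\mathcal C^-$ is bounded on $L^2$, iteration gives $\|Z_--I-\mathcal C^-A\|_{L^2}=\OO(\eta^2)$. Therefore
\begin{equation}\label{smallnorm}
\lim_{z\to i\infty}z(Z-I)=-\frac1{2\pi i}\int(I+\mathcal C^-A)A\,dz+\OO(\eta^3).
\end{equation}

\subsection{Zakharov--Manakov region $\T{III}$}
Take a small fixed disk around $z_0$ on which $\nu$ is analytic with $|\Im\nu|\le1/6$, and on which
\[
\zeta=2\sqrt{t(\theta(z_0)-\theta(z))},\qquad \zeta'(z_0)=2\sqrt{t\theta^{(2)}},
\]
is a conformal coordinate. In this disk let $\Sigma$ consist of the four rays $\arg\zeta=\pm\pi/4,\pm3\pi/4$. By \eqref{delta}, the function
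\begin{equation}\label{b}
b(z)=e^{2it\theta(z_0)+2\delta(z)}\zeta(z)^{-2i\nu(z)}=e^{2it\theta(z_0)}\,t^{-i\nu(z)}\,b_0(z)
\end{equation}
is analytic and nonzero in the disk, and $b_0$ does not depend on $t$. Note that $e^{2it\theta+2\delta}=b\,\zeta^{2i\nu}e^{-i\zeta^2/2}$ and $|b(z_0)|=1$.

Insert the functions $\zeta(z),r_1(z),r_2(z),\nu(z),b(z)$ into the matrix $M^{(PC)}$ of Appendix~\ref{appB}. By \eqref{rankone}, \eqref{W} and \eqref{PCjump}, the matrix $NM^{(PC)}N^{-1}$ has exactly the jump $I+W$ on the rays. Put $Z=Y(NM^{(PC)}N^{-1})^{-1}$ in the disk, $Z(z)=\sigma_2Z(-z)\sigma_2$ in the opposite disk, and $Z=Y$ elsewhere. Then $Z$ is analytic in both disks, and its jump on the rest of $\Sigma$ obeys \eqref{far}.

On the clockwise circle around $z_0$ we have $b^{\pm1}=\OO(t^{1/6})$. By \eqref{PC}, the jump there is $I+A$, where
\[
A=\frac{G(z)}{z-z_0}+\OO(t^{-1}),\qquad G(z)=\frac{z-z_0}{\zeta(z)}\,N\begin{pmatrix}0&\gamma_{21}\\\gamma_{12}&0\end{pmatrix}N^{-1}.
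\]
The matrix $G$ is analytic in the disk, with $G=\OO(t^{-1/3})$ and $G(z_0)=\OO(t^{-1/2})$. Thus \eqref{smallnorm} applies with $\eta^3=\OO(t^{-1})$. At the same cost, we may replace $A$ by its leading terms on the two circles.

The Cauchy transform of these leading terms, inside the disk around $z_0$, is
\[
\frac{G(z_0)-G(z)}{z-z_0}-\frac{\sigma_2G(z_0)\sigma_2}{z+z_0}.
\]
Taking residues in \eqref{smallnorm}, we obtain
\[
Y_\infty=H-\sigma_2H\sigma_2+\OO(t^{-1}),\qquad H=G(z_0)-G'(z_0)G(z_0).
\]
By \eqref{b}, $\gamma_{21}$ contains the factor $t^{-i\nu(z)}$, and $\gamma_{12}$ contains its inverse. Also $\gamma_{12}\gamma_{21}=\nu$. Hence, at $z_0$,
\[
G'=-i\nu'\log t\;N\sigma_3N^{-1}G+\OO(t^{-1/2}),\qquad G^2=\frac{\nu}{4t\theta^{(2)}}\,I ,
\]
and consequently
\begin{equation}\label{HZM}
H=G(z_0)+\frac{i\nu\nu'}{4\theta^{(2)}}\,\frac{\log t}t\,N\sigma_3N^{-1}\Big|_{z=z_0}+\OO(t^{-1}).
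\end{equation}

\subsection{Fast-decaying region $\T{IV}$}
Here $\Xi-\xi$ has no zero on $\overline B$, so \eqref{far} holds on all of $\Sigma$. Formula \eqref{smallnorm} with $Z=Y$ and $A=W$ gives
\begin{equation}\label{Yfast}
Y_\infty=\OO(e^{-ct}).
\end{equation}

\section{Proof of Theorem~\ref{main} and Proposition~\ref{sharp}}\label{sec5}

\subsection{Proof of Theorem~\ref{main}}
We use \eqref{rep} and the identity $(H-\sigma_2H\sigma_2)_{12}=H_{12}+H_{21}$. By \eqref{sym}, $N_{21}=\overline{N_{12}}$ and $N_{22}=\overline{N_{11}}$ on $B$.

\smallskip\noindent\emph{Regions $\T{I}$ and $\T{II}$.} Here $h_0=\alpha(p)=(\alpha_1,\alpha_2)^T$. By \eqref{Htrans} and \eqref{a},
\begin{equation}\label{alphaform}
q-\tilde q=-2\,(t|\theta^{(3)}(\xi)|)^{-1/3}\,(\alpha_1^2-\alpha_2^2)\,a(s)+\OO(t^{-2/3}).
\end{equation}
By \eqref{localform}, $2\varepsilon|z-p|^{1/2}N_{m1}N_{m2}\to\alpha_m^2$ as $z\to p$ in $B$. Hence
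\[
\alpha_1^2-\alpha_2^2=4i\varepsilon\lim|z-p|^{1/2}\Im(N_{11}N_{12}).
\]
Since $\theta^{(3)}(\xi)=\theta^{(3)}(\xi_*)+\OO(t^{-2/3})$, this proves \eqref{main-edge}.

\smallskip\noindent\emph{Region $\T{III}$.} At $z_0$ we have $\gamma_{12}=\overline{\gamma_{21}}$, so \eqref{rankone} gives
\[
G_{12}=\overline{G_{21}}=\frac{\gamma_{21}N_{11}^2-\gamma_{12}N_{12}^2}{2\sqrt{t\theta^{(2)}}} .
\]
The off-diagonal entries of $N\sigma_3N^{-1}$ are $-2N_{11}N_{12}$ and $2N_{21}N_{22}$, with sum $-4i\Im(N_{11}N_{12})$. Now \eqref{HZM} gives \eqref{main-ZM}.

\smallskip\noindent\emph{Region $\T{IV}$.} Estimate \eqref{main-fast} follows from \eqref{Yfast}.

\smallskip\noindent\emph{Region $\T{0}$.} Here $h_0h_0^\perp=iN_2N_2^\perp$, and $N_{22}=N_{11}$ at $z=0$. The off-diagonal entries of $N_2N_2^\perp$ add up to $N_{12}^2-N_{11}^2$. Those of $\sigma_2N_2N_2^\perp$ add up to $-2iN_{11}N_{12}$. So \eqref{Htrans} gives \eqref{main-center}. \qed

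\subsection{Comparison of normalizations}\label{sec:compare}
Our $f,g$ are the functions $f-f_0$, $g-g_0$ of \cite{FLY}. The scalar function used there has an imaginary limit $\delta_\infty$ at infinity. By the uniqueness in \eqref{delta}, it equals $\delta+\delta_\infty$, except in $\T{II}$, where it equals $\log d+\delta_\infty$. So the shifted phases $\tilde\phi$ agree modulo $2\pi$, and the global parametrix of \cite{FLY} is $e^{\delta_\infty\sigma_3}Ne^{-\delta_\infty\sigma_3}$.

In $\T{III}$, the constant $r_0$ of \cite{FLY} is $-e^{-2\delta_\infty}r_2(z_0)/b(z_0)$, and the factors $e^{\pm2\delta_\infty}$ cancel from the $t^{-1/2}$ term. In $\T{I}$ and $\T{II}$, the coefficient is defined there as
\[
2|\theta^{(3)}|^{-2/3}\bigl(e^{-2\delta_\infty}c_1^2-e^{2\delta_\infty}c_2^2\bigr),
\]
where $(c_1,c_2)^T$ is the first column of the prefactor $H_1(E_j)$ of the local parametrix. Substituting \eqref{localform} into the definition of that prefactor gives $(c_1,c_2)^T=\pm\sqrt{-\varepsilon}\,|\theta^{(3)}|^{1/6}e^{\delta_\infty\sigma_3}\alpha(p)$. The coefficient is therefore $-2\varepsilon|\theta^{(3)}|^{-1/3}(\alpha_1^2-\alpha_2^2)$, which is \eqref{HE}.

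\subsection{Proof of Proposition~\ref{sharp}}
Let the genus be one. For any value of the phase, write $q\AG=iu_b$ and $\Upsilon=N\sigma_3N^{-1}$. The matrix $\Upsilon$ changes sign across $\Gamma$, so $w\Upsilon$ is a polynomial in $z$. Its behavior at infinity shows that $w\Upsilon_{11}=z^2+\text{const}$ and that $w\Upsilon_{12}$ has degree at most one. By \eqref{lax}, $\partial_x\Upsilon_{12}=-2iz\Upsilon_{12}-2iu_b\Upsilon_{11}$. Comparing powers of $z$ and using \eqref{sym}, we find
\begin{equation}\label{Ups}
w\Upsilon_{12}=-u_bz-\tfrac i2\partial_xu_b,\qquad w\Upsilon_{21}=u_bz-\tfrac i2\partial_xu_b .
\end{equation}
Thus $\Im(N_{11}N_{12})=\partial_xu_b/(4w)$ on $B$, and the coefficient of $t^{-1}\log t$ in \eqref{main-ZM} is
\[
\frac{\nu(z_0)\nu'(z_0)}{2\theta^{(2)}w(z_0)}\;\partial_xq\AG(x,t;\tilde\phi),
\]
where $\tilde\phi$ is held fixed in the derivative. The background is a periodic traveling wave. It is not constant, because a constant potential has at most one spectral gap. So the last factor is periodic in $t$ and not identically zero on every ray, except possibly the one moving with the wave. The function $\nu$ is analytic on each band and unbounded at the branch points, so $\nu\nu'$ has only isolated zeros. This proves the second assertion.

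For the first, take $q_0=q\AG(\cdot,0)+i\epsilon\chi$, where $\chi\in C_c^\infty(\R)$ is real and $\int u_b(x,0)\chi(x)\,dx=1$. Expand the transfer matrix in the proof of Lemma~\ref{scattering} in powers of $\epsilon$, and use \eqref{Ups}. Uniformly for bounded $z$,
\[
wS_{22}=w+\frac{i\epsilon}2\int\chi\,w(\Upsilon_{21}-\Upsilon_{12})\,dx+\OO(\epsilon^2)=w+i\epsilon z+\OO(\epsilon^2).
\]
On $\overline\Gamma$ we have $w_+=i|w|\sgn z$. So for small $\epsilon>0$, the function $(wS_{22})_+$ has no zero on $\overline\Gamma$. Since $wS$ is bounded there, the reflection coefficients are bounded on $\Gamma$. Since $|S_{22}|\to\infty$ at each branch point, they have modulus one there. \qed

\appendix
\section{The Airy operator and the Painlev\'e functions}\label{appA}

For $y\in\R$ let $\Ai_y(x)=\Ai(x+y)$, and let $\mathcal A_y$ be the operator on $L^2(0,\infty)$ with kernel $\Ai(x+x'+y)$. It is a compact self-adjoint compression of the unitary Airy transform on $L^2(\R)$. Its norm is less than one. Otherwise the transform of an eigenfunction, which is entire, would vanish on a half-line.

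For $\kappa\in[-1,1]$ let $v=v(y;\kappa)$ be the solution of $v''=yv+2v^3$ with $v\sim\kappa\Ai(y)$ as $y\to+\infty$. We use the classical formulas \cite[Sections I and III]{TW}, see also \cite{AS,HM},
\begin{equation}\label{TW}
v(y)=\kappa\bigl[(1-\kappa^2\mathcal A_y^2)^{-1}\Ai_y\bigr](0),\qquad
\int_y^\infty v^2=\kappa^2\bigl\langle\Ai_y,(1-\kappa^2\mathcal A_y^2)^{-1}\Ai_y\bigr\rangle .
\end{equation}
With $L$ and $e_y$ as in Section~\ref{sec3}, define on $L^\infty(L;\C^2)$
\begin{equation}\label{K}
(K_yF)(\zeta)=\frac i{2\pi}\int_L\frac{e_y(\zeta')F(\zeta')}{\zeta+\zeta'}\,d\zeta' .
\end{equation}

\begin{lemma}\label{airy}
Let $\kappa\in[-1,1]$ and $\sigma\in\{I,\sigma_2\}$. Then $1-\kappa\sigma K_y$ is invertible, and its inverse is bounded locally uniformly in $y$. For a constant vector $h_0$, the function $F_0=(1-\kappa\sigma K_y)^{-1}h_0$ satisfies
\[
\frac\kappa{2\pi}\int_Le_yF_0\,d\zeta=\Bigl(v(y)I+\sigma\int_y^\infty v^2\Bigr)h_0 .
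\]
\end{lemma}

\begin{proof}
Since $\Im\zeta\ge1/2$ on $L$, the formulas
\[
(\mathcal P\varphi)(\zeta)=\int_0^\infty e^{i\zeta x}\varphi(x)\,dx,\qquad
(\mathcal QF)(x)=\frac1{2\pi}\int_Le^{i\zeta x}e_y(\zeta)F(\zeta)\,d\zeta
\]
define bounded operators between $L^2(0,\infty)$ and $L^\infty(L)$. We have $\mathcal P\mathcal Q=K_y$. The integral representation of $\Ai$ gives $\mathcal Q\mathcal P=\mathcal A_y$ and $\mathcal Qh_0=\Ai_yh_0$. As $1-\kappa\sigma\mathcal Q\mathcal P$ is invertible, so is $1-\kappa\sigma\mathcal P\mathcal Q$. Norm continuity in $y$ gives the uniform bound. Finally,
\[
\mathcal QF_0=(1-\kappa\sigma\mathcal A_y)^{-1}\Ai_yh_0=(1+\kappa\sigma\mathcal A_y)(1-\kappa^2\mathcal A_y^2)^{-1}\Ai_yh_0 .
\]
Evaluate at $x=0$, using $(\mathcal A_y\varphi)(0)=\langle\Ai_y,\varphi\rangle$ and \eqref{TW}.
\end{proof}

Now let $\kappa=1$, so that $v$ is the Hastings--McLeod solution. We check that the function $a$ of Theorem~\ref{main} is
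\begin{equation}\label{a}
a(s)=2^{-2/3}\Bigl(v(y)+\int_y^\infty v^2\Bigr),\qquad y=-2^{1/3}s .
\end{equation}
The right side vanishes at $s=-\infty$. For it, $u:=a'-s/2$ equals $2^{-1/3}\tilde u(y)$, where $\tilde u=v^2-v'+y/2$. The Painlev\'e II equation gives $\tilde u'=\frac12-2v\tilde u$. Differentiating and eliminating $v$ and $v'$, we get
\[
\tilde u''=2\tilde u^2-y\tilde u+\frac{(\tilde u')^2-\frac14}{2\tilde u},
\]
which is the equation in \eqref{P34} after rescaling. As $s\to-\infty$, $u+s/2$ is exponentially small. As $y\to-\infty$, one has $v=\sqrt{-y/2}+\OO(|y|^{-5/2})$ \cite{HM,DZ95}. Then $v''=\OO(|y|^{-3/2})$ by the equation, and interpolation gives $v'=-(-8y)^{-1/2}+\OO(y^{-2})$. Hence $u=\frac1{4\sqrt s}+\OO(s^{-2})$ as $s\to+\infty$. So $u$ satisfies all of \eqref{P34}, the conditions by which it is specified in \cite{FLY}.

\section{The parabolic cylinder parametrix}\label{appB}

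In this appendix $\Gamma(\cdot)$ is Euler's function and $D_\lambda$ is the parabolic cylinder function. Put $\mathcal D_\lambda(x)=x^{-\lambda}e^{x^2/4}D_\lambda(x)$ for $\Re x>0$, and extend $\mathcal D_\lambda$ evenly to $\Re x<0$. The asymptotic and connection formulas \cite[9.246, 9.248]{GR} state that $\mathcal D_\lambda(x)=1+\OO(x^{-2})$ at infinity, uniformly for bounded $\lambda$, and that for $\varrho>0$
\begin{equation}\label{connection}
\mathcal D_\lambda(i\varrho+0)-\mathcal D_\lambda(i\varrho-0)=\frac{i\sqrt{2\pi}}{\Gamma(-\lambda)}\,\varrho^{-2\lambda-1}e^{-\varrho^2/2}\,\mathcal D_{-\lambda-1}(\varrho).
\end{equation}
Let $r_1,r_2,\nu,b$ be complex numbers with $1-r_1r_2=e^{-2\pi\nu}$, $|\Im\nu|\le1/6$ and $b\ne0$. Set
\begin{equation}\label{gamma}
\gamma_{21}=-\frac{\sqrt{2\pi}\,e^{-\pi\nu/2-i\pi/4}\,b}{r_2\,\Gamma(-i\nu)},\qquad
\gamma_{12}=-\frac{\sqrt{2\pi}\,e^{-\pi\nu/2+i\pi/4}}{b\,r_1\,\Gamma(i\nu)} .
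\end{equation}
These are analytic in the parameters, also where $r_1r_2=0$, and the reflection formula gives $\gamma_{12}\gamma_{21}=\nu$. Define
\begin{equation}\label{PC}
M^{(PC)}(\zeta)=\begin{pmatrix}
\mathcal D_{i\nu}(e^{i\pi/4}\zeta)&\gamma_{21}\zeta^{-1}\mathcal D_{-i\nu-1}(e^{-i\pi/4}\zeta)\\[2pt]
\gamma_{12}\zeta^{-1}\mathcal D_{i\nu-1}(e^{i\pi/4}\zeta)&\mathcal D_{-i\nu}(e^{-i\pi/4}\zeta)
\end{pmatrix}.
\end{equation}
This matrix is analytic off the four rays $\arg\zeta=\pm\pi/4,\pm3\pi/4$. On each ray take the side facing the real axis as the minus side, and put $\varpi=b\,\zeta^{2i\nu}e^{-i\zeta^2/2}$. Substituting \eqref{connection} entry by entry gives
\begin{equation}\label{PCjump}
\bigl(M^{(PC)}_-\bigr)^{-1}M^{(PC)}_+=\begin{cases}
I-r_2\varpi^{-1}e_{21},&\arg\zeta=\pi/4,\\
I-r_1\varpi e_{12},&\arg\zeta=-\pi/4,\\
I+r_1e^{2\pi\nu}\varpi e_{12},&\arg\zeta=3\pi/4,\\
I+r_2e^{2\pi\nu}\varpi^{-1}e_{21},&\arg\zeta=-3\pi/4.
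\end{cases}
\end{equation}
On each ray, the identity for the diagonal entry is one of the formulas \eqref{gamma}, and that for the off-diagonal entry then reduces to $\gamma_{12}\gamma_{21}=\nu$. Near the origin $M^{(PC)}=\OO(|\zeta|^{-|\Im\nu|})$, so $\det M^{(PC)}=1$ by Liouville's theorem.

\begin{thebibliography}{99}

\bibitem{AS} M. J. Ablowitz and H. Segur, Exact linearization of a Painlev\'e transcendent, \emph{Phys. Rev. Lett.} 38 (1977), 1103--1106.

\bibitem{BBEIM} E. D. Belokolos, A. I. Bobenko, V. Z. Enolskii, A. R. Its and V. B. Matveev, \emph{Algebro-Geometric Approach to Nonlinear Integrable Equations}, Springer, 1994.

\bibitem{BC} M. Bertola and M. Cafasso, Fredholm determinants and pole-free solutions to the noncommutative Painlev\'e II equation, \emph{Comm. Math. Phys.} 309 (2012), 793--833.

\bibitem{DZ93} P. Deift and X. Zhou, A steepest descent method for oscillatory Riemann--Hilbert problems. Asymptotics for the MKdV equation, \emph{Ann. of Math.} 137 (1993), 295--368.

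\bibitem{DZ95} P. Deift and X. Zhou, Asymptotics for the Painlev\'e II equation, \emph{Comm. Pure Appl. Math.} 48 (1995), 277--337.

\bibitem{ET} I. Egorova and G. Teschl, On the Cauchy problem for the modified Korteweg--de Vries equation with steplike finite-gap initial data, \emph{Contemp. Math.} 526 (2010), 151--158.

\bibitem{FLYZ} E. Fan, G. Li, Y. Yang and L. Zhang, Painlev\'e XXXIV asymptotics for the defocusing nonlinear Schr\"odinger equation with a finite-genus algebro-geometric background, arXiv:2602.13589.

\bibitem{FLY} E. Fan, Y. Li and Y. Yang, Long-time asymptotic behavior of the defocusing mKdV equation with a finite-genus algebro-geometric background, arXiv:2611.38413.

\bibitem{FWZ} E. Fan, Z. Wang and Y. Zhang, Painlev\'e XXXIV asymptotics for the defocusing mKdV equation with step-like initial data in transition regions, arXiv:2606.15747.

\bibitem{GH} F. Gesztesy and H. Holden, \emph{Soliton Equations and Their Algebro-Geometric Solutions, Vol. I}, Cambridge University Press, 2003.

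\bibitem{GR} I. S. Gradshteyn and I. M. Ryzhik, \emph{Table of Integrals, Series, and Products}, 7th ed., Academic Press, 2007.

\bibitem{HM} S. P. Hastings and J. B. McLeod, A boundary value problem associated with the second Painlev\'e transcendent and the Korteweg--de Vries equation, \emph{Arch. Rational Mech. Anal.} 73 (1980), 31--51.

\bibitem{Its} A. R. Its, Asymptotics of solutions of the nonlinear Schr\"odinger equation and isomonodromic deformations of systems of linear differential equations, \emph{Soviet Math. Dokl.} 24 (1981), 452--456.

\bibitem{IIKS} A. R. Its, A. G. Izergin, V. E. Korepin and N. A. Slavnov, Differential equations for quantum correlation functions, \emph{Internat. J. Modern Phys. B} 4 (1990), 1003--1037.

\bibitem{KT} S. Kamvissis and G. Teschl, Long-time asymptotics of the periodic Toda lattice under short-range perturbations, \emph{J. Math. Phys.} 53 (2012), 073706.

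\bibitem{KKMST} N. Kitanine, K. K. Kozlowski, J. M. Maillet, N. A. Slavnov and V. Terras, Riemann--Hilbert approach to a generalized sine kernel and applications, \emph{Comm. Math. Phys.} 291 (2009), 691--761.

\bibitem{Koz} K. K. Kozlowski, Riemann--Hilbert approach to the time-dependent generalized sine kernel, arXiv:1011.5897.

\bibitem{LYZ} T. Luo, Z. Yan and G. Zhang, Long-time asymptotic behavior for the defocusing Hirota equation on a finite-genus algebro-geometric background, arXiv:2607.19119.

\bibitem{MT} A. Mikikits-Leitner and G. Teschl, Long-time asymptotics of perturbed finite-gap Korteweg--de Vries solutions, \emph{J. Anal. Math.} 116 (2012), 163--218.

\bibitem{Mus} N. I. Muskhelishvili, \emph{Singular Integral Equations}, Noordhoff, 1953.

\bibitem{SA} H. Segur and M. J. Ablowitz, Asymptotic solutions of nonlinear evolution equations and a Painlev\'e transcendent, \emph{Physica D} 3 (1981), 165--184.

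\bibitem{TW} C. A. Tracy and H. Widom, Level-spacing distributions and the Airy kernel, \emph{Comm. Math. Phys.} 159 (1994), 151--174.

\end{thebibliography}
\end{document}
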